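# A short proof that the fourth Singer transfer does not detect the family $g_s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruner, Hà and Hưng proved that none of the classes $g_s\in\mathrm{Ext}_{\mathcal A}^{4,12\cdot2^s}(\mathbb F_2,\mathbb F_2)$, $s\ge1$, lies in the image of Singer's algebraic transfer. The core of their proof is a computation of invariants in a 55-dimensional representation of $GL_4(\mathbb F_2)$. We replace that computation by averaging over $\mathbb F_{16}^\times$. This gives a short, self-contained proof that the domain of the transfer vanishes in all the relevant degrees. It uses only the Cartan formula and linear algebra.

## 1. Introduction

Let $\mathcal A$ be the mod 2 Steenrod algebra, $V=\mathbb F_2^4$, $G=GL(V)$, and
$$P=H^*(BV;\mathbb F_2)=\mathbb F_2[x_1,x_2,x_3,x_4].$$
A polynomial is *hit* if it is a sum of elements $Sq^kh$ with $k>0$. Write $P_n$ for the degree $n$ part of $P$, and $Q_n$ for its quotient by the hit elements.

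The space $PH_n(BV)$ of homology classes annihilated by all positive Steenrod operations is dual to $Q_n$. Hence the domain of Singer's transfer [11],
$$Tr_4:\ \mathbb F_2\otimes_G PH_n(BV)\longrightarrow \mathrm{Ext}_{\mathcal A}^{4,n+4}(\mathbb F_2,\mathbb F_2),$$
is dual to the space of invariants $Q_n^G$.

Put $n_s=12\cdot2^s-4$. For $s\ge1$ and $n=n_s$, the target contains a nonzero class $g_s$, and $Sq^0g_s=g_{s+1}$ [7].

**Theorem** (Bruner–Hà–Hưng [2]). *For every $s\ge0$ we have $Q_{n_s}^G=0$. Consequently, for every $s\ge1$, the class $g_s$ is not in the image of $Tr_4$.*

### Previous proofs

The proof in [2] reduces to degree 8 by Kameko's homomorphism. It then finds 55 monomials spanning $Q_8$, proves that they are independent, and solves the equations for invariance under permutations and a transvection.

Hà [5, Theorem 1.1(i)] gave a less computational proof that $g_1$ is not detected. For this he develops transfers for sub-Hopf algebras of $\mathcal A$, together with their chain-level representatives.

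The vanishing of $Q_8^G$ is also a case of Phúc's recent computer-assisted calculations [10, Theorem 1.1], which use Sum's solution of the four-variable hit problem [12].

### What is new

The contribution is the proof in degree 8, given in Section 3. We represent an invariant class by a function from $V$ to the alternating forms on $V$. After averaging over $\mathbb F_{16}^\times$, this function is determined by a single value. Invariance then forces the function to be a determinant, whose expansion shows that the class is hit by $Sq^1$.

No basis or dimension of $Q_8$ is needed. Neither is a resolution, a formula for the transfer, or any information about $g_s$ other than its degree and the fact that it is nonzero.

The reduction to degree 8 follows the same route as [2], and rests on ideas of Kameko [6] and Wood [13]. We prove it from scratch in Section 2. Section 4 completes the proof. Section 5 records a further shortcut, available if one wants only non-detection and accepts two standard facts about $\mathrm{Ext}$.

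### Conventions

The letters $a,b,c,\ell$ denote linear forms on $V$. The total square $Sq=\sum_k Sq^k$ is the ring endomorphism of $P$ with $Sq(a)=a+a^2$. It commutes with $G$. If $h$ is homogeneous of degree $d$, then $Sq^dh=h^2$ and $Sq^kh=0$ for $k>d$. In particular, squares of positive degree are hit.

For $w\in V$, let $\partial_w$ be the formal derivative in the direction $w$. Since $\partial_w(a+a^2)=\partial_w a$ is a constant, the chain rule gives
$$\partial_w Sq^k=Sq^k\partial_w. \tag{1}$$

For even $n\ge2$, let $K_n\subseteq Q_n$ be the $G$-submodule spanned by the classes $[abh^2]$ with $h\in P_{n/2-1}$.

## 2. Reduction to degree 8

**Lemma 1** (Kameko). *For $r\ge0$ there is a $G$-map $\kappa:Q_{2r+4}\to Q_r$ whose kernel is contained in $K_{2r+4}$.*

*Proof.* Put $e=x_1x_2x_3x_4$ and $D=\partial_1\partial_2\partial_3\partial_4$, where $\partial_i=\partial/\partial x_i$. The operator $D$ kills every monomial having an even exponent, and $D(eh^2)=h^2$. So $Df=(\kappa f)^2$ defines a linear map $\kappa:P\to P$.

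Since $\partial_i^2=0$, the operator $D$ is unchanged by the substitutions $\partial_j\mapsto\partial_j+\partial_i$ for $i\ne j$. These generate $G$, so $\kappa$ is equivariant. By (1), $\kappa Sq^{2k}=Sq^k\kappa$ and $\kappa Sq^{2k+1}=0$. Thus $\kappa$ induces a $G$-map $Q_{2r+4}\to Q_r$.

Suppose that $f\in P_{2r+4}$ and $\kappa f=\sum_{k>0}Sq^kh_k$, with $h_k\in P_{r-k}$. Then
$$f'=f+\sum_{k>0}Sq^{2k}(eh_k^2)$$
satisfies $\kappa f'=0$, so no monomial of $f'$ has four odd exponents. As the degree is even, each monomial of $f'$ is a square or has the form $x_ix_jh^2$. Hence $[f]=[f']\in K_{2r+4}$. ∎

The next proof is the $\chi$-trick used by Wood [13], written with power series.

**Lemma 2.** *If $n=n_s$ with $s\ge1$, then $K_n=0$.*

*Proof.* Extend $Sq$ to formal power series and put $\hat a=a+a^2+a^4+\cdots$. The sum $Sq(\hat a)$ telescopes to $a$. So for $h\in P_{n/2-1}$,
$$ab\,Sq(h)=Sq(\hat a\hat bh).$$
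The degree $n$ part of the left side is $abh^2$.

The terms of $\hat a\hat bh$ have degrees $2^i+2^j+n/2-1$. None of these equals $n$, because $n/2+1=6\cdot2^s-1$ has $s+2\ge3$ ones in its binary expansion. Hence the degree $n$ part of the right side involves only $Sq^k$ with $k>0$, and is hit. ∎

## 3. Degree 8

**Lemma 3.** *A $G$-invariant function $\beta:V\times V\to\mathbb F_2$ that is linear in its second variable is zero.*

*Proof.* Fix $v$. Its stabilizer is transitive on $V\setminus\langle v\rangle$, so $\beta(v,\cdot)$ is constant on that set. The set contains a triple $w,w',w+w'$, so the constant is $0$. The set also spans $V$, so $\beta(v,\cdot)=0$. ∎

**Proposition 4.** $K_8^G=0$.

*Proof.* Identify $\Lambda^2V^*$ with the alternating bilinear forms on $V$ by
$$(a\wedge b)(p,q)=a(p)b(q)+a(q)b(p).$$
Since squaring is additive and squares are hit, there is a surjective $G$-map
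$$\Phi:\Lambda^2V^*\otimes P_3\longrightarrow K_8,\qquad (a\wedge b)\otimes h\longmapsto[abh^2].$$
For $\omega\in\Lambda^2V^*\otimes P_3$ and $v\in V$, let $\omega_v$ be the alternating form obtained by evaluating the cubic coefficients of $\omega$ at $v$. We need two facts.

**(i) The class $\Phi(\omega)$ depends only on the function $v\mapsto\omega_v$.**

Squarefree monomials are linearly independent as functions on $V$. So a cubic form that vanishes on $V$ is a sum of terms $x_i^2x_j+x_ix_j^2=Sq^1(x_ix_j)$, and therefore equals $Sq^1y$ for some $y\in P_2$. By the Cartan formula,
$$ab\,(Sq^1y)^2=Sq^2(aby^2)+(aby)^2,$$
which is hit. This proves (i).

**(ii) If $f\in P_8$ is any representative of $\Phi(\omega)$, then $\omega_v(v,w)=(\partial_wf)(v)$ for all $v,w\in V$.**

The formula holds for the representative used to define $\Phi$, because
$$\big(\partial_w(abh^2)\big)(v)=h(v)\,(a\wedge b)(v,w).$$
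It remains to see that $f\mapsto(\partial_wf)(v)$ kills the hit elements of $P_8$. If $m$ is a monomial of degree $d$, then $Sq^km$ is a sum of $\binom dk$ monomials, each defining the same function on $V$ as $m$. So for $y\in P_{8-k}$ and $1\le k\le4$, equation (1) gives
$$(\partial_wSq^ky)(v)=\binom{7-k}{k}(\partial_wy)(v)=0,$$
the binomial coefficients being $6,10,4,0$. For $k>4$ we have $Sq^ky=0$. This proves (ii).

**Averaging.** Now let $z\in K_8^G$. Identify $V$ with the field $\mathbb F_{16}$, so that $\mathbb F_{16}^\times$ is a subgroup of $G$ of order 15. Choose a preimage of $z$ under $\Phi$, and let $\omega$ be the sum of its 15 translates. Then $\Phi(\omega)=15z=z$, and $\omega$ is $\mathbb F_{16}^\times$-invariant. Thus
$$\omega_v(p,q)=\omega_1(p/v,\,q/v)\qquad(v\ne0). \tag{2}$$

Since $z$ is $G$-invariant, (ii) shows that the function $(v,w)\mapsto\omega_v(v,w)$ is $G$-invariant. By Lemma 3 it is zero. In particular, $1$ lies in the radical of $\omega_1$.

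The alternating forms with $1$ in their radical make up the 3-dimensional space $\Lambda^2(V/\langle1\rangle)^*$. Let $\det$ be the determinant of four vectors of $V$ over $\mathbb F_2$. The linear map $u\mapsto\det(u,1,\cdot,\cdot)$ from $V$ to this space has kernel $\langle1\rangle$, so it is onto. Hence $\omega_1=\det(u,1,\cdot,\cdot)$ for some $u\in V$.

Multiplication by $v\neq0$ has determinant 1, as does every element of $G$. So (2) becomes
$$\omega_v(p,q)=\det(uv,v,p,q). \tag{3}$$
This also holds for $v=0$.

**Expanding the determinant.** Expand (3) along its first column and then its second. This writes $\omega_v$ as a sum of four expressions
$$\ell(v)\big(a(v)\,b\wedge c+b(v)\,a\wedge c+c(v)\,a\wedge b\big).$$
In the $i$-th expression, $\ell$ is the linear form $v\mapsto x_i(uv)$, and $a,b,c$ are the three variables other than $x_i$. This expression is the value at $v$ of
$$(b\wedge c)\otimes a\ell^2+(a\wedge c)\otimes b\ell^2+(a\wedge b)\otimes c\ell^2,$$
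whose image under $\Phi$ is
$$\big[(a^2bc+ab^2c+abc^2)\,\ell^4\big]=\big[Sq^1(abc\,\ell^4)\big]=0.$$
By (i), $z=\Phi(\omega)=0$. ∎

Two of the tools used here have earlier sources. For independent $v,w$, the functionals in (ii) are the $G$-translates of the coefficient of $x_1^7x_2$. Such translates of "dual spikes" are standard in the hit problem; see [4, 10]. The action of $\mathbb F_{2^k}^\times$ on the polynomial algebra as an $\mathcal A$-module was studied by Campbell and Selick [3].

## 4. Proof of the theorem

We show that $Q_{n_s}^G=0$ by induction, starting at $s=-1$, where $n_{-1}=2$. The hit elements of $P_2$ are the squares, so $Q_2\cong\Lambda^2V^*$. This has no nonzero invariants, by Lemma 3.

Let $s\ge0$ and $z\in Q_{n_s}^G$. Since $n_s=2n_{s-1}+4$, we have $\kappa z\in Q_{n_{s-1}}^G=0$. By Lemma 1, $z\in K_{n_s}^G$. This space is zero, by Proposition 4 if $s=0$ and by Lemma 2 if $s\ge1$.

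Thus the domain of $Tr_4$ is zero in every degree $n_s$. For $s\ge1$, the nonzero class $g_s$ is therefore not in its image. ∎

As in [2], this refutes Minami's prediction [9] about the transfer with $Sq^0$ inverted. Along the degrees $n_s$, the colimit of the domains is zero, while the classes $g_s$ define a nonzero element of the colimit of the targets. So $(Sq^0)^{-1}Tr_4$ is not surjective.

## 5. A shortcut for non-detection alone

If the vanishing of the domain is not required, Section 3 can be replaced by two standard facts.

* **(a)** $Tr_4\circ Sq^0=Sq^0\circ Tr_4$, where $Sq^0$ on the domain is induced by the dual of $\kappa$, and $Sq^0$ on $\mathrm{Ext}$ is the classical operation [1, 9].
* **(b)** $\mathrm{Ext}_{\mathcal A}^{4,12}(\mathbb F_2,\mathbb F_2)=0$ [8].

By Lemmas 1 and 2, $\kappa^s:Q_{n_s}\to Q_8$ is injective for $s\ge1$. Its dual is therefore surjective, and remains so on coinvariants. So every element $\xi$ of the domain in degree $n_s$ equals $(Sq^0)^s\eta$ for some $\eta$ of degree 8. By (a) and (b),
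$$Tr_4(\xi)=(Sq^0)^s\,Tr_4(\eta)=0\ne g_s. \qquad ∎$$

Section 3 of [2] uses these same two facts, but concludes only that $Tr_4$ is not an isomorphism, without deciding whether injectivity or surjectivity fails [2, Remark 3.2]. The argument above shows that they already give non-detection of the whole family.
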